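# A Frankel theorem for noncompact minimal hypersurfaces under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^4$ be complete, with $\mathrm{Ric}\ge0$, $\mathrm{Scal}\ge1$ and bounded curvature. We prove that two disjoint, connected, properly immersed minimal hypersurfaces of $M$ bound a product slab. This was known under nonnegative sectional or 2-Ricci curvature, through a stable Bernstein theorem that is false under $\mathrm{Ric}\ge0$. We show that this Bernstein theorem does hold for properly embedded hypersurfaces. We also prove a splitting theorem in all dimensions, with no upper curvature bound, under a sharp volume growth condition.

## 1. Introduction

### Previous results

Suppose $\mathrm{Ric}\ge 0$. The region between two disjoint minimal hypersurfaces is a product if one of them is compact, by work of Frankel [Fr], Kasue [Ka] and Croke–Kleiner [CK]. In dimension three compactness is unnecessary [HM, AR, CM]. In $\mathbb R^4$ a catenoid can miss a hyperplane, so a further hypothesis is needed.

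For complete 4-manifolds with $\mathrm{Scal}\ge1$, the best results I know are the following.

* Espinar and Rosenberg [ER] proved the splitting for two-sided, properly (quasi-)embedded minimal hypersurfaces. They assume $\sec\ge0$, bounded curvature, positive injectivity radius and orientability.
* Cucinotta and Mondino [CM] proved it for mean-convex domains, assuming $\mathrm{Ric}_2\ge0$ and weakly bounded geometry. Here $\mathrm{Ric}_2\ge 0$ means $\sec(e_1,e_2)+\sec(e_1,e_3)\ge0$ for all orthonormal triples.
* Both proofs rest on the Bernstein theorem of Chodosh–Li–Stryker [CLS] for stable minimal immersions. Hong and Wang [HW] recently removed bounded geometry from that theorem when $\sec\ge0$.

That Bernstein theorem fails under $\mathrm{Ric}\ge0$: there is a closed 4-manifold with $\mathrm{Ric}>0$ that admits a complete two-sided stable minimal immersion [CLS].

### New results

Our main hypothesis is
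$$M^4\text{ is complete and connected},\qquad \mathrm{Ric}\ge0,\qquad \mathrm{Scal}\ge1,\qquad \sup\sec<\infty. \tag{H}$$

**Theorem A.** *Assume (H).*

1. *Let $\Sigma_1,\Sigma_2\subset M$ be disjoint images of proper minimal immersions of connected 3-manifolds. Then there are a complete manifold $S$ and a local isometry $S\times[0,\ell]\to M$ that maps $S\times(0,\ell)$ bijectively onto a component of $M\setminus(\Sigma_1\cup\Sigma_2)$, and maps the two ends onto $\Sigma_1$ and $\Sigma_2$.*
2. *Every closed connected smooth domain $N\subset M$ with disconnected mean-convex boundary is isometric to a product $S\times[0,\ell]$.*

For embedded two-sided $\Sigma_i$, part 1 is the conclusion of [ER]. Thus Ricci curvature replaces sectional curvature, and the assumptions on injectivity radius, orientability and embeddedness are removed. The main step is the following.

**Theorem B.** *Assume (H). Every connected, properly embedded, two-sided stable minimal hypersurface $T\subset M$ is parabolic and totally geodesic, and $\mathrm{Ric}(\nu,\nu)=0$ along it.*

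The next theorem needs no upper curvature bound and holds in every dimension.

**Theorem C.** *Let $M^n$ be complete and connected, with $\mathrm{Ric}\ge0$ and*
$$\liminf_{R\to\infty}R^{-2}\operatorname{Vol}B_R=0.$$
*Let $N^n$ be connected, with smooth disconnected mean-convex boundary. Suppose $N$ has a proper isometric immersion into $M$ that is injective on the interior. Then $N$ is a product $S\times[0,\ell]$.*

This applies to mean-convex domains, and to the pieces obtained by cutting $M$ along properly embedded minimal hypersurfaces. It fails for quadratic growth (§8).

**Corollary D.** *The conclusion of Theorem C holds in every complete connected $M^4$ with $\mathrm{Ric}\ge0$, $\mathrm{Scal}\ge1$ and infinite fundamental group. In particular, if a complete connected $M^4$ with $\mathrm{Ric}\ge0$ and $\mathrm{Scal}\ge1$ contains a connected, two-sided, properly embedded, nonseparating minimal hypersurface $\Sigma$, then $M$ is the mapping torus of an isometry of $\Sigma$.*

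The last statement is the other main theorem of [ER], proved there under $\sec\ge0$ and bounded geometry.

I do not know whether the upper curvature bound can be removed from Theorem A. In particular, Theorem A does not cover the manifolds of unbounded curvature allowed in [CM, HW].

### Idea of the proof of Theorem B

Positive scalar curvature makes the universal cover of $T$ look like a tree. Suppose $T$ has a positive Green function $G$. Then the tree must branch often: the integral of $G$ over the branching points in $B_R$ is at least $cR$ (§4).

On the other hand, $G$ is dominated by the gap between neighbouring sheets of $T$, so integrals of $G$ are controlled by ambient volumes (§3). We show that branching occupies too little volume (§5).

## 2. Preliminaries

We use the following results.

* **(V)** A complete $n$-manifold with $\mathrm{Ric}\ge0$ and $\mathrm{Scal}\ge1$ satisfies $\operatorname{Vol}B_R\le CR^{n-2}$. This conjecture of Gromov is proved in the 2026 preprints of Ge [Ge] and Kong–Zhu [KZ].
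* **(E)** A complete two-sided stable minimal hypersurface in a complete 4-manifold of bounded curvature has bounded second fundamental form [CL1, CLS].
* **(R)** Consider a complete $C^1$ Riemannian metric with a positive locally Lipschitz weight and at most exponential weighted volume growth. If the $m$-Bakry–Émery Ricci tensor is nonnegative as a distribution, the space is $\mathrm{RCD}(0,m)$ [MoR]. For finite $m$ it then has at most two ends, by the splitting theorem [Gi].

For a vector field $Y$, put $\mathcal S(Y)=(\operatorname{div}Y)^2-\operatorname{tr}(\nabla Y\circ\nabla Y)$. Then
$$\operatorname{div}(\nabla_YY-Y\operatorname{div}Y)=\mathrm{Ric}(Y,Y)-\mathcal S(Y).\tag{1}$$

In §§2–5, $M$ and $T$ are as in Theorem B. It suffices to prove that $T$ is parabolic, since stability then gives $|A|^2+\mathrm{Ric}(\nu,\nu)\equiv0$. So assume that $T$ is **nonparabolic**, and in particular noncompact.

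Let $\pi:\tilde T\to T$ be the universal cover. Fix $o\in T$ and write $B_R=B_R(o)\subset M$, with $R\ge1$. The $s$-neighbourhood of a set $E$ is $U_s(E)$. Constants may depend on $M,T,o$; further dependence is shown by subscripts.

### Local covers

By (H), $|\sec|$ is bounded. Let $\hat M_p$ be a ball of fixed small radius in $T_pM$, with the metric pulled back by $\exp_p$. Near its centre it has harmonic coordinates of uniform size, with uniform $C^{1,\alpha}$ bounds on the metric. All local elliptic estimates are made in such covers.

For small $s$ and a Borel set $E\subset M$ with preimage $\hat E$,
$$\frac{\operatorname{Vol}(E\cap B_s(p))}{\operatorname{Vol}B_s(p)}\le Cs^{-4}\operatorname{Vol}(\hat E\cap\hat B_{3s}),\tag{2}$$
where $\hat B_s\subset \hat M_p$ is the ball about the origin. Indeed, suppose $p$ has $m$ preimages in $\hat B_{2s}$. By path lifting, each point of $B_s(p)$ has at least $m$ preimages in $\hat B_{3s}$ and at most $m$ in $\hat B_s$.

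By (E) and Schauder estimates, the preimage of $T$ near the centre of $\hat M_p$ consists of uniformly $C^{2,\alpha}$ graphs of a fixed size. We call them *sheets*. Thus $T$ has bounded curvature, $|A|$ is uniformly continuous on $T$, and Harnack inequalities hold uniformly at bounded scales.

Volume doubling and Fubini's theorem give, in $M$ and in $T$, for $F\ge0$:
$$g(x)\le\frac1{\operatorname{Vol}B_L(x)}\int_{B_L(x)}F\ \text{ on }E\quad\Longrightarrow\quad\int_Eg\le C_L\int_{U_L(E)}F.\tag{3}$$

### The geometry of $\tilde T$

**Lemma 1.** *There is $D$ such that every compact connected $K\subset\tilde T$ lies in the interior of a compact connected smooth domain $\Omega\subset U_D(K)$ whose boundary components are 2-spheres of diameter at most $D$. Moreover, $\operatorname{inj}\tilde T>0$.*

*Proof.* Stability gives $J>0$ with $\Delta J=-(|A|^2+\mathrm{Ric}(\nu,\nu))J$. By the Gauss equation,
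$$-\Delta J+\tfrac12\mathrm{Scal}_TJ\ge\tfrac12J.$$
The first assertion is therefore the warped $\mu$-bubble lemma [CL2, Lemma 24], applied outside a smooth neighbourhood of $K$. See also [CLS, Lemma 5.3].

The second assertion is a spectral analogue of [Do]. To prove it, recall the construction with $K=\{x\}$. One takes a function $h$ on a band in $B_D(x)$, going from $+\infty$ on the inner boundary to $-\infty$ on the outer one. Enlarging $D$, we may assume $|\nabla h|\le(1+h^2)/4$. One minimizes
$$\int_{\partial\Omega}J-\int(\chi_\Omega-\chi_{\Omega_*})hJ,$$
where $\Omega_*$ is a reference domain.

Each boundary sphere $\sigma$ has mean curvature $H=h-\partial_n\log J$. The second variation with test function $J^{-1/2}$ (written out in [HW, §4]) gives
$$\int_\sigma\big(|\mathrm{II}|^2+\mathrm{Ric}_T(n,n)+H\,\partial_n\log J+\partial_nh\big)\le0.$$
Here $|\nabla\log J|\le C$ by local estimates, and $|\mathrm{II}|^2\ge H^2/2$. Hence $\int_\sigma H^2\le C|\sigma|$. Gauss–Bonnet now gives
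$$4\pi\le\int_\sigma(C+H^2/4)\le C|\sigma|.$$

By the coarea formula, some regular level $\{h=s\}$ with $|s|<1$ has area at most $C\operatorname{Vol}B_D(x)$. Let $\Omega_*$ be the domain it encloses. Then $(\chi_\Omega-\chi_{\Omega_*})h\le1$, so minimality gives $|\sigma|\le C\operatorname{Vol}B_D(x)$. Thus $\operatorname{Vol}B_D(x)\ge c$ for every $x\in\tilde T$. With bounded curvature, this bounds the injectivity radius from below [CGT]. ∎

Consequently every sequence $(\tilde T,\tilde x_i)$ subconverges in $C^{1,\beta}$ to a complete manifold $T_\infty$. We call it a *limit at* $x_i=\pi\tilde x_i$.

Every such limit is simply connected. Indeed, the domains of Lemma 1 are simply connected by van Kampen's theorem. So loops in $B_L(\tilde x)$ contract in $B_{L+D+1}(\tilde x)$, and these contractions transfer to $T_\infty$.

**Lemma 2.** *Let $u>0$ on $T_\infty$, with $\log u$ Lipschitz. Suppose each point has a neighbourhood such that*
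$$Q_u(Y):=\int\big(u\,\mathcal S(Y)+2(Yu)\operatorname{div}Y\big)\ge0$$
*for all $C^1$ fields $Y$ compactly supported there. Then $T_\infty$ has at most two ends.*

*Proof.* By (1) and integration by parts, $Q_u(\zeta Y)$ is the distribution $(u\,\mathrm{Ric}-\operatorname{Hess}u)(Y,Y)$ evaluated on $\zeta^2$. Nonnegative test functions are $C^1$ limits of squares. Hence $\mathrm{Ric}-u^{-1}\operatorname{Hess}u\ge0$ as a distribution.

This is the 4-Bakry–Émery tensor of the measure $u\,d\mathrm{vol}$, which has at most exponential growth. Apply (R). ∎

## 3. The gap between sheets

We use the pulled-back tube of [ER]. Distance functions are used similarly in [Ma].

For a small $\delta>0$, the map
$$\Psi:T\times(-4\delta,4\delta)\to M,\qquad\Psi(y,s)=\exp_y(s\nu(y)),$$
is a local diffeomorphism with Jacobian in $[\frac12,2]$. In the pulled-back metric, $\operatorname{Hess}s$ is bounded. In each local cover, the corresponding map of a single sheet is injective.

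Since $T$ is properly embedded, $P=\Psi^{-1}(T)\setminus(T\times\{0\})$ is a closed subset of the tube. It is a minimal hypersurface, and $\Psi:P\to T$ is a local isometry. Call $z\in P$ a *neighbour* of $\Psi(z)$, and put $\rho=|s|$.

Minimality and the Riccati equation give
$$\Delta_P\rho=-\int_0^\rho\big(|\operatorname{Hess}\rho|^2+\mathrm{Ric}(\nabla\rho,\nabla\rho)\big)\,ds-\operatorname{Hess}\rho(\nu_P,\nu_P),$$
where the integral is along the normal segment. Since $\operatorname{Hess}\rho(\nabla\rho,\cdot)=0$, the last term is at most $C_0|\nabla^P\rho|^2$ in absolute value. In particular $|\Delta_P\rho|\le C(\rho+|\nabla^P\rho|)$. The Harnack inequality and interior gradient estimates yield
$$|\nabla^P\rho|\le C\rho\qquad\text{on }P\cap\{\rho\le2\delta\}.\tag{4}$$

So the sheets through $y$ and $\Psi(y,s)$ are $O(\rho)$-close in $C^0$ on a ball of fixed size. By interpolation, their $C^2$ distance tends to zero uniformly as $\rho\to0$. Also $|\operatorname{Hess}\rho|\ge|A|(y)-C\rho$ along the segment. Hence, for a continuous increasing function $\omega$ with $\omega(0)=0$,
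$$\Delta_P\rho\le C_0|\nabla^P\rho|^2-\rho\,\big(|A|\circ\Psi-\omega(\rho)\big)_+^2\qquad\text{on }P\cap\{\rho\le2\delta\}.$$
We may assume $\omega(\delta)\ge\sup|A|$.

Define the *gap* $d$ and a comparable function $f$ by
$$d(x)=\min\big(\{\delta\}\cup\{\rho(z):z\text{ is a neighbour of }x\}\big),\qquad f=1-e^{-C_0d}.$$
By properness, $d$ is locally a minimum of finitely many smooth positive functions. Therefore, as measures on $T$,
$$\mu:=-\Delta f\ge c\,d\,(|A|-\omega(d))_+^2\ge0.\tag{5}$$

The gap satisfies a packing inequality. For Borel $E\subset T$ and $w>0$,
$$\int_E\min(d,w)\le C\operatorname{Vol}U_w(E),\tag{6}$$
where the neighbourhood is taken in $M$.

To prove (6), it suffices to show that $\Psi$ is injective on $\{(x,t):0<t<d(x)/2\}$. Suppose $\Psi(x,t)=\Psi(y,t')$ with $t'\le t$. Lift the two segments to $\hat M_x$. The sheet through the lift of $y$ comes within $2t<d(x)$ of the origin. By the definition of $d$, it passes through the origin. Injectivity for a single sheet gives $(x,t)=(y,t')$.

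**Lemma 3.** *Let $r=\operatorname{dist}(o,\cdot)$ on $M$. There is a smooth function $b$ with $|b-r|+|\nabla b|+|\operatorname{Hess}b|\le C$ such that*
$$e:=|\operatorname{Hess}b|^2+(|\nabla b|-1)^2$$
*is uniformly continuous and $\int_{B_R}e\le CR$.*

*Proof.* Let $\zeta$ be a cutoff equal to 1 on $B_R$, supported in $B_{2R}$, with $|\nabla\zeta|\le2/R$. Test the nonnegative measure $3/r-\Delta r$ with $\zeta$ and use (V). This gives $|\Delta r|(B_R)\le CR$.

Put $b=\int_0^\infty e^{-s}P_sr\,ds$, where $P_s$ is the heat semigroup. Since $|P_sr-r|\le\sqrt{8s}$, the function $v=b-r$ is bounded. We have
$$\Delta b=v,\qquad v-\Delta v=\Delta r.$$
The first equation gives uniform local $C^{2,\alpha}$ bounds on $b$ modulo constants. Testing the second with $v\zeta^2$ gives $\int_{B_R}(v^2+|\nabla v|^2)\le CR$. The Bochner formula gives
$$\int\zeta^2|\operatorname{Hess}b|^2\le C\int\zeta^2v^2+C\int|\nabla\zeta|^2|\nabla b|^2\le CR.$$
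Finally, $\big||\nabla b|-1\big|\le|\nabla v|$ almost everywhere. A sufficiently close approximation in the fine $C^2$ topology makes $b$ smooth. ∎

Let $Z_\varepsilon$ be the set of $p\in M$ such that $e>\varepsilon^2$ somewhere in $B_{1/\varepsilon}(p)$. By uniform continuity, doubling and (3),
$$\operatorname{Vol}\big(U_1(Z_\varepsilon)\cap B_R\big)\le C_\varepsilon R.\tag{7}$$

Let $G$ be the minimal positive Green function of $T$ with pole $o$. Since $f$ is positive and superharmonic, the maximum principle gives
$$G\le Cd\qquad\text{outside }B^T_1(o).\tag{8}$$
Call $x\in T$ **$\varepsilon$-flat** if $|A|\le\varepsilon$ on the intrinsic ball $B^T_{1/\varepsilon}(x)$.

**Proposition 4.** *For each $\varepsilon>0$,*
$$\int_{B_R\cap\{x\in T\text{ not }\varepsilon\text{-flat}\}}G=o(R).$$

*Proof.* Let $\zeta=\theta(b/R)$, where $\theta$ is a fixed cutoff equal to 1 on $(-\infty,2]$ and 0 on $[3,\infty)$. For large $R$, $\zeta=1$ on $B_R$ and $\zeta$ is supported in $B_{4R}$. Since $T$ is minimal,
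$$|\Delta_T\zeta^2|\le C\big(R^{-2}+R^{-1}|\operatorname{Hess}b|\big).$$
By (6), (V) and (7), for every $\eta>0$,
$$\int_{T\cap B_{4R}}d\le CR^2,\qquad\int_{T\cap B_{4R}\cap Z_\eta}d\le C_\eta R.$$
Hence
$$\int\zeta^2d\mu=-\int f\,\Delta_T\zeta^2\le C\eta R+C_\eta .$$
As $\eta$ is arbitrary, $\int\zeta^2d\mu=o(R)$. Stability then gives
$$\int|A|^2f^2\zeta^2\le\int|\nabla(f\zeta)|^2=\int f\zeta^2d\mu+\int f^2|\nabla\zeta|^2=o(R).$$

Use (5) where $\omega(d)\le\varepsilon/4$. Elsewhere $f\ge c_\varepsilon$, and we use the last estimate. Together they give
$$\int_{T\cap B_R\cap\{|A|\ge\varepsilon/2\}}d=o(R).$$

If $x$ is not $\varepsilon$-flat, then $|A|\ge\varepsilon/2$ on a definite fraction of $B^T_{1/\varepsilon+1}(x)$. By the Harnack inequality, for $x$ outside a compact set, $G(x)$ is at most $C_\varepsilon$ times the average of $G\chi_{\{|A|\ge\varepsilon/2\}}$ over that ball. Now apply (3) and (8). ∎

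## 4. Branching is frequent

Put $\Lambda=3D+10$. Call $x\in T$ an **$\varepsilon$-fork** if, for a lift $\tilde x$, at least three components of $\tilde T\setminus\bar B_\Lambda(\tilde x)$ contain points at distance at least $1/\varepsilon$ from $\tilde x$.

A limit at $\varepsilon_i$-forks, with $\varepsilon_i\to0$, has at least three ends. Indeed, minimizing segments to the three points converge to three rays. A path joining two of them outside $\bar B_{\Lambda+1}$ would transfer to $\tilde T$, which is impossible.

**Proposition 5.** *There is $c_0>0$ such that, for all $\varepsilon,w>0$,*
$$\liminf_{R\to\infty}\frac1R\int_{B_R\cap\{\varepsilon\text{-forks}\}\cap\{G<w\}}G\ \ge\ c_0 .$$

*Proof.* Let $\tilde G$ be the Green function of $\tilde T$ with pole at a lift $\tilde o$ of $o$. Its sum over the fibre above $x$ is $G(x)$.

**Step 1: the tree.** Use Lemma 1 to choose domains $\Omega_0\supset\bar B_{\Lambda+3}(\tilde o)$ and $\Omega_{k+1}\supset\overline{U_3(\Omega_k)}$. At each stage add all bounded complementary components.

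Call the components of $\partial\Omega_k$ the *necks of level $k$*. Since $\tilde T$ is simply connected, each such neck $\sigma$ is the entire boundary of an unbounded component $E_\sigma$ of $\tilde T\setminus\Omega_k$. The necks of level $k+1$ in $E_\sigma$ are its *children*. There is at least one, and all lie in $U_{D+4}(\sigma)$. Necks of level $k$ lie at distance between $3k$ and $C(k+1)$ from $\tilde o$.

Let $B_\sigma$ be a unit ball centred at a point of $E_\sigma$ at distance 1 from $\sigma$. It lies in $E_\sigma\cap\Omega_{k+1}$, so these balls are pairwise disjoint. Their volumes are bounded below by Lemma 1.

Call $\sigma$ *new* if its parent has another child $\sigma'$. In that case, for $\tilde x\in B_\sigma$, the ball $\bar B_\Lambda(\tilde x)$ contains $\sigma\cup\sigma'$. These two necks separate $E_\sigma$, $E_{\sigma'}$ and $\tilde o$ from one another. So $\pi(B_\sigma)$ consists of $\varepsilon$-forks whenever $\sigma$ is new and its level is large.

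**Step 2: a flux estimate.** Put $\phi(\sigma)=-\int_\sigma\partial_n\tilde G$, with $n$ pointing into $E_\sigma$. Consider chains $\sigma=\sigma^1,\dots,\sigma^l$ in which each neck after the first is the only child of the previous one. Let $l(\sigma)\in[1,\infty]$ be the supremum of their lengths. We claim that
$$l\,\phi(\sigma)\le C\int_{B_\sigma}\tilde G\qquad\text{for every integer }1\le l\le l(\sigma).\tag{9}$$

Let $W$ be the compact region between $\sigma$ and the children of $\sigma^l$. The function
$$1-\frac1l\sum_{j=1}^l\min\{1,\operatorname{dist}(\cdot,\tilde T\setminus E_{\sigma^j})\}$$
is 1 on $\sigma$ and 0 on the rest of $\partial W$. Its gradient is supported in the disjoint unit neighbourhoods of the $\sigma^j$, which have bounded volume. So its Dirichlet energy is at most $C/l$.

The harmonic function $h$ on $W$ with the same boundary values has no larger energy. Green's identity, with outward normal derivatives, gives
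$$\phi(\sigma)=\int_{\partial W}h\,\partial_{\rm out}\tilde G=\int_{\partial W}\tilde G\,\partial_{\rm out}h\le\Big(\max_\sigma\tilde G\Big)\int_W|\nabla h|^2 .$$
The Harnack inequality now proves (9).

**Step 3: a random ray.** Brownian motion $X_s$ on $\tilde T$ started at $\tilde o$ is transient. For each $k$ it eventually stays in a single $E_{\sigma_k}$, with $\sigma_k$ of level $k$. Then $\sigma_{k+1}$ is a child of $\sigma_k$.

Let $\sigma$ have level $k<j$. The flux through $\sigma$ of the Dirichlet Green function of $\Omega_j$ is the probability of first leaving $\Omega_j$ inside $E_\sigma$. Letting $j\to\infty$ gives
$$\phi(\sigma)=\mathbb P(\sigma_k=\sigma).$$
By (9), almost surely every $l(\sigma_k)$ is finite. So the ray contains infinitely many new necks. If $\sigma_k$ is new, the next new neck on the ray has level $k+l(\sigma_k)$.

Also $G(\pi X_s)\to0$ almost surely. Indeed, for $s\ge1$ this is a positive supermartingale with expectation $\int_s^\infty p^T_t(o,o)\,dt\to0$. The path meets $\sigma_k$ at times tending to infinity. By the Harnack inequality, $\sup_{B_{\sigma_k}}G\circ\pi\to0$ almost surely.

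Let $\mathcal N$ be the set of new necks $\sigma$ for which $\pi(B_\sigma)$ consists of $\varepsilon$-forks with $G<w$. Almost surely, all but finitely many new necks on the ray belong to $\mathcal N$. Hence
$$\liminf_{k\to\infty}\frac1k\sum_{j\le k,\ \sigma_j\in\mathcal N}l(\sigma_j)\ge1\quad\text{almost surely}.$$
Take expectations, and use Fatou's lemma and (9):
$$\liminf_{k\to\infty}\frac1k\sum_{\sigma\in\mathcal N,\ \mathrm{level}\le k}\ \int_{B_\sigma}\tilde G\ \ge\ c .$$
These balls are disjoint and project into $B_{C(k+1)}$. Summing $\tilde G$ over fibres finishes the proof. ∎

## 5. Flat branching is rare

The next lemma shows that a thin slab with almost totally geodesic faces passes the condition $\mathrm{Ric}\ge0$ to its base, with the thickness as a weight.

**Lemma 6.** *Fix a point of a limit $T_\infty$, and consider the local covers of $M$ centred at the corresponding points of $T$. On balls of a fixed radius, let $s_i$ be smooth functions with $|\operatorname{Hess}s_i|\le C$ and $|\nabla s_i|\to1$ uniformly. Suppose that, for some positive $w_i\to0$:*

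* *on the central sheet, $s_i/w_i\to u>0$ uniformly and $|\nabla^Ts_i|\le Cw_i$;*
* *the second fundamental forms of this sheet and of $\{s_i=0\}$ are $o(w_i)$.*

*Then $Q_u(Y)\ge0$ for all $Y$ supported near the given point.*

*Proof.* Flatten the sheet in harmonic coordinates. This gives coordinates $(z,t)\in\mathbb R^3\times\mathbb R$ in which the sheet is $\{t=0\}$ and, along a subsequence, the metrics converge in $C^1$. In the limit, $z$ is a $C^2$ chart of $T_\infty$.

On $\{t=0\}$ put $a_i=1/|dt|$. There $|\partial_zs_i|=O(w_i)$ and $|\partial_ts_i|=a_i+o(1)$. The second derivatives of $s_i$ are bounded. So, after possibly reversing $t$, the set $\{s_i=0\}$ is locally a graph $t=h_i(z)$ with
$$h_i\asymp w_i,\qquad|\partial h_i|=O(w_i),\qquad u_i:=a_ih_i/w_i\to u .$$
Subtract the coordinate formulas for the second fundamental forms of the two graphs. Since the Christoffel symbols are equicontinuous, this gives $\partial^2h_i\to0$.

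It suffices to treat a smooth compactly supported field $Y(z)$. Extend it to $W_i=\{0\le t\le h_i(z)\}$ by
$$\hat Y=Y+t\,\frac{Yh_i}{h_i}\,\partial_t .$$
This field is tangent to both faces. When (1) is integrated over $W_i$, the boundary terms are therefore second fundamental forms evaluated on $\hat Y$. Since $\mathrm{Ric}\ge0$,
$$\int_{W_i}\mathcal S(\hat Y)\ge-o(w_i).\tag{10}$$

The matrix of $\nabla\hat Y$ is bounded. It differs by $o(1)$ from its value at $t=0$, because $t\,\partial_z(Yh_i/h_i)\to0$ on $W_i$.

At $t=0$ we have $\nabla_V\hat Y=\nabla^T_VY+o(1)$ for unit tangent vectors $V$. Thus, up to $o(1)$, $\nabla\hat Y$ is block triangular, with diagonal blocks $\nabla^TY$ and a scalar $\lambda$. The coordinate formula for the divergence gives $\lambda=Y\log(a_ih_i)$. Hence
$$\mathcal S(\hat Y)=\mathcal S(Y)+2\lambda\operatorname{div}Y+o(1),$$
and so
$$\frac1{w_i}\int_{W_i}\mathcal S(\hat Y)=\int_{\{t=0\}}\big(u_i\mathcal S(Y)+2(Yu_i)\operatorname{div}Y\big)+o(1).$$
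The $u_i$ are uniformly Lipschitz, so the right side tends to $Q_u(Y)$. Now use (10). ∎

Let $F_\varepsilon$ be the set of $\varepsilon$-flat $\varepsilon$-forks. It shrinks as $\varepsilon$ decreases. For $y\in T$, let $s_y$ be the signed distance in $\hat M_y$ from the central sheet.

**Proposition 7.**

1. *There is $\varepsilon_0>0$ with $F_{\varepsilon_0}\subset Z_{\varepsilon_0}$.*
2. *There is $r_0>0$ with the following property. For each $w>0$ there is $\varepsilon>0$ such that, whenever $y\in F_\varepsilon$ and $\hat x\in\hat B_{r_0}\subset\hat M_y$ projects into $F_\varepsilon$, we have $|s_y(\hat x)|\le w$.*

*Proof of 1.* Otherwise there are $x_i\in F_{\varepsilon_i}\setminus Z_{\varepsilon_i}$ with $\varepsilon_i\to0$. A limit $T_\infty$ at $x_i$ has at least three ends. The functions $b\circ\pi-b(x_i)$ subconverge to a function $\tau$ with $\operatorname{Hess}\tau=0$.

If $\tau$ is nonconstant, its gradient flow makes $T_\infty$ homeomorphic to $\{\tau=0\}\times\mathbb R$. This has at most two ends.

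If $\tau$ is constant, put $s_i=b-b(x_i)+w_i$, with $w_i\to0$ sufficiently slowly. Lemma 6 applies near each point, with $u=1$. By Lemma 2, $T_\infty$ has at most two ends. Both cases are contradictions.

*Proof of 2.* Suppose the statement fails for $r_0=1/i$, for every large $i$. Choose $\varepsilon_i$ much smaller than the value of $w$ for which it fails. We obtain $x_i,y_i\in F_{\varepsilon_i}$ and neighbours $(y_i',\pm w_i)\in P$ of $x_i$ with
$$0<w_i\to0,\qquad\varepsilon_i=o(w_i),\qquad\operatorname{dist}_T(y_i,y_i')\to0 .$$
Let $T_\infty$ be a limit at $x_i$. We normalize the distance between the two sheets, as in the construction of Jacobi fields on limit leaves [MeR].

Fix $L$. By (4), for large $i$ every path of length at most $L$ from $x_i$ lifts to $P$, starting at the given neighbour. Along the lift,
$$e^{-CL}\le\rho/w_i\le e^{CL}.$$
The first coordinate of the lift stays within distance $CL$ of $y_i'$, hence in the region where $|A|\le\varepsilon_i$.

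Since $T_\infty$ is simply connected, these lifts define a single-valued function $\rho_i$ on any given compact subset, for large $i$. (Only finitely many homotopies, through paths of bounded length, have to be lifted.) By (4), $\rho_i/w_i$ subconverges locally uniformly to a function $u>0$ with $\log u$ Lipschitz.

Lemma 6 applies near each point, with $s_i$ the signed distance from the neighbouring sheet. By Lemma 2, $T_\infty$ has at most two ends. This is a contradiction, since the $x_i$ are $\varepsilon_i$-forks. ∎

### Proof of Theorem B

We may take $r_0$ small. Fix $s=r_0/8$. Let $w\in(0,s)$ be so small that $\{G<w\}$ misses $B_1^T(o)$. Choose $\varepsilon\le\varepsilon_0$ as in Proposition 7(2). The constants below do not depend on $w$ or $\varepsilon$.

Take a maximal $s$-separated set $\{y_k\}$ in $F_\varepsilon\cap B_R$. By Proposition 7(1), doubling and (7),
$$\sum_k\operatorname{Vol}B_{2s}(y_k)\le CR .$$
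These balls cover $U=U_w(F_\varepsilon\cap B_R)$.

By Proposition 7(2), the preimage of $U$ in $\hat B_{6s}\subset\hat M_{y_k}$ lies in $\{|s_{y_k}|\le2w\}$. It therefore has volume at most $Cw$. By (2), $\operatorname{Vol}U\le CwR$. Now (8) and (6) give
$$\int_{F_\varepsilon\cap B_R\cap\{G<w\}}G\le C\int_{F_\varepsilon\cap B_R}\min(d,w)\le CwR .$$

By Proposition 4, the $\varepsilon$-forks that are not $\varepsilon$-flat contribute $o(R)$. So Proposition 5 gives $c_0\le Cw$, which is false for small $w$. Hence $T$ is parabolic. ∎

## 6. Proof of Theorem A

Call a nonempty closed set $K\subset M$ a *barrier* if it is the image of a proper minimal immersion of a hypersurface, or the complement of the interior of a smooth mean-convex domain. Put $\rho_K=\operatorname{dist}(\cdot,K)$.

We use Laplacian comparison in its standard support form. For $p\notin K$ and $\eta>0$, there is a smooth $\bar\rho\ge\rho_K$ near $p$, with equality at $p$, such that
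$$|\nabla\bar\rho|\equiv1,\qquad\Delta\bar\rho(p)\le\eta .$$
One takes the normal distance from a piece of the hypersurface at a nearest point, bent slightly away from $p$. In particular, $\rho_K$ is superharmonic off $K$.

**Lemma 8** (cf. [Ka, CK]). *Suppose the distance $\ell$ between disjoint barriers $K,K'$ is attained. Then some component of $M\setminus(K\cup K')$ is isometric to $S\times(0,\ell)$, with $S$ complete. The isometry extends to a local isometry on $S\times[0,\ell]$ that sends the ends into $K$ and $K'$.*

*Proof.* The superharmonic function $\rho_K+\rho_{K'}$ attains its minimum $\ell$ in some component $U$, so it is constant there. Then $\rho_K$ is harmonic on $U$, with unit gradient. By the Bochner formula its gradient is parallel.

Every point of $U$ lies on a segment of length $\ell$ from $K$ to $K'$. So the gradient flow of the closed set $S=U\cap\{\rho_K=\ell/2\}$ gives the required map. ∎

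**Lemma 9.** *Let $S$ be complete, connected and parabolic, and let $\iota:S\to M$ be a totally geodesic isometric immersion of codimension one. Suppose $\iota$ is locally a smooth limit of hypersurfaces disjoint from a barrier $K$. Then $\rho_K\circ\iota$ is constant.*

The last hypothesis holds in particular when $\iota(S)\cap K=\emptyset$.

*Proof.* For $|\nabla\varphi|<1$, put
$$\mathcal L\varphi=\Delta\varphi+\frac{\operatorname{Hess}\varphi(\nabla\varphi,\nabla\varphi)}{1-|\nabla\varphi|^2}.$$
This is the trace of $\operatorname{Hess}\varphi$ with respect to $g-d\varphi^2$.

Consider first a hypersurface disjoint from $K$. Suppose $\varphi$ touches the restriction of $\rho_K$ from below at $p$, with $|\nabla\varphi|(p)<\frac12$. Then, on its tangent space at $p$,
$$d\varphi=d\bar\rho,\qquad \operatorname{Hess}\varphi\le\operatorname{Hess}_M\bar\rho+|A|g .$$
Orthogonal projection onto $(\nabla\bar\rho)^\perp$ is an isometry for $g-d\varphi^2$, and $\operatorname{Hess}_M\bar\rho(\nabla\bar\rho,\cdot)=0$. Taking traces gives $\mathcal L\varphi\le\Delta\bar\rho+C|A|$ at $p$. Hence $\mathcal L\varphi(p)\le C|A|(p)$.

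Viscosity inequalities pass to limits. So $v=\rho_K\circ\iota-\inf(\rho_K\circ\iota)$ has the following property: $\mathcal L\varphi\le0$ wherever $\varphi$ touches $v$ from below with $|\nabla\varphi|<\frac12$.

Suppose $v\not\equiv0$. Choose a small closed ball $B$ on which $v>0$. Let $\psi_j$ be the minimal positive solution of $\Delta\psi_j=\psi_j/j$ on $S\setminus B$ with boundary value 1.

Since $S$ has bounded curvature, the $\psi_j$ are uniformly bounded in $C^2$. Each tends to zero at infinity, by comparison with $Ce^{-\kappa\tilde r}$, where $\tilde r$ is a smoothed distance function and $\kappa=\kappa(j)$ is small. By parabolicity, $\psi_j\uparrow1$.

For a small $a>0$ independent of $j$, we have $a<\min_Bv$, $|\nabla(a\psi_j^2)|<\frac12$, and
$$\mathcal L(a\psi_j^2)\ge2a\psi_j^2/j+(2a-Ca^3)|\nabla\psi_j|^2>0 .$$
So $v-a\psi_j^2$ cannot attain a negative minimum on $S\setminus B$. Thus $v\ge a\psi_j^2$, and in the limit $v\ge a$. This contradicts $\inf v=0$. ∎

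**Lemma 10.** *Let $M$ be simply connected, and let $K_1,K_2$ be disjoint barriers. Then there is a connected, properly embedded, two-sided stable minimal hypersurface that is locally a smooth limit of hypersurfaces disjoint from $K_1\cup K_2$.*

*Proof.* Write $\rho_k=\rho_{K_k}$. Let $O$ be a smooth bounded open set. Choose $\eta>0$ with $\rho_1+\rho_2>6\eta$ on $\bar O$, and put $a_k=\min\{1,(3-\rho_k/\eta)_+\}$.

Minimize $\int_O|\nabla v|$ over Lipschitz functions $v:\bar O\to[0,1]$ with
$$v=a_1\text{ on }\partial O,\qquad v=1\text{ on }\{\rho_1\le\eta\},\qquad v=0\text{ on }\{\rho_2\le\eta\}.$$
Testing $\Delta\rho_1\le0$ with $(a_1-v)_+$ gives
$$\int_{\{a_1>v\}}|\nabla a_1|\le\int_{\{a_1>v\}}|\nabla v| .$$
So replacing $v$ by $\max(v,a_1)$ does not increase the integral. The same holds for $\min(v,1-a_2)$.

Hence some minimizing sequence converges in $L^1$ to a function $v$ with $a_1\le v\le1-a_2$. This limit has least gradient in $O'=O\cap\{\rho_1>\eta,\ \rho_2>\eta\}$. By [BDG], the set $E=\{v>\frac12\}$ minimizes perimeter in $O'$.

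Within $O$, the set $E$ contains $\{\rho_1<2\eta\}$ and misses $\{\rho_2<2\eta\}$. So $\partial E\cap O$ is a smooth stable hypersurface disjoint from both barriers. It meets every path in $O$ that joins them.

Let $O$ exhaust $M$ and let $\eta\to0$. Each point of $M$ has a closed ball around it that misses one of the barriers. Adding this ball to $E$, or removing it, is eventually an admissible comparison. This gives uniform local area bounds.

By the compactness theorem for stable hypersurfaces, a subsequence converges smoothly, with finite multiplicity, to a nonempty properly embedded minimal hypersurface. It is two-sided because $M$ is simply connected, and it inherits stability. Take a component. ∎

### Proof of Theorem A

The universal cover $\tilde M$ satisfies (H). We define two disjoint barriers in it.

* In case 1, let $K_k$ be the preimage of $\Sigma_k$.
* In case 2, let $\tilde N$ be a component of the preimage of $N$. Its boundary is disconnected, and each boundary component separates $\tilde M$. Let $K_1$ be the closed outer side of one component $\Gamma$. Let $K_2$ be the union of the closed outer sides of the others.

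Let $T$ be given by Lemma 10. By Theorem B it is parabolic and totally geodesic. By Lemma 9, $\rho_{K_1}$ is constant on $T$.

If the constant is zero, then $T\subset K_1$. Otherwise Lemma 8 gives a slab between $T$ and $K_1$. Its cross-section is isometric to $T$, because $T$ is two-sided and the open slab is embedded. In both cases we obtain a totally geodesic isometric immersion $\iota:T\to K_1$.

*Case 1.* A complete totally geodesic immersed hypersurface contained in $\Sigma_k$ has image equal to $\Sigma_k$. Indeed, by Baire's theorem the two immersions share an open piece. Unique continuation, completeness and connectedness then give equality.

So the projection of $\iota$ to $M$ has image $\Sigma_1$. By Lemma 9, $\rho_{\Sigma_2}$ is constant on $\Sigma_1$, and $\operatorname{dist}(\Sigma_1,\Sigma_2)$ is attained. Lemma 8 gives the slab. By the previous paragraph its ends map onto $\Sigma_1$ and $\Sigma_2$.

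*Case 2.* Here $T\subset\tilde N$, so $\iota(T)\subset\Gamma$. By completeness, $\iota(T)=\Gamma$. By Lemma 9, $\rho_{K_2}$ is constant on $\Gamma$, so $\operatorname{dist}(K_1,K_2)$ is attained. By Lemma 8, $\tilde N$ is a product with an interval. The deck transformations preserving $\tilde N$ do not exchange its two boundary components, since $\partial N$ is disconnected. Hence $N$ is a product. ∎

## 7. Proofs of Theorem C and Corollary D

In the compact case there is a proof using harmonic functions [HKKZ]. We use a regularized minimal surface equation instead, because its flux field stays controlled where $N$ is thin.

### Proof of Theorem C

Write $\partial N=\Gamma_0\sqcup\Gamma_1$, with each $\Gamma_k$ a nonempty union of components. Fix a smooth $v_0:N\to[0,1]$ equal to $k$ on $\Gamma_k$.

Choose $R_j\to\infty$ with $R_j^{-2}\operatorname{Vol}B_{R_j}\to0$. By [CC] there are cutoffs $\zeta_j$ on $M$, supported in $B_{R_j}$ and equal to 1 on $B_{R_j/2}$, with $R_j|\nabla\zeta_j|+R_j^2|\Delta\zeta_j|\le C$. The Bochner formula gives $\int_M|\operatorname{Hess}\zeta_j^2|^2\le\int_M(\Delta\zeta_j^2)^2$. By Cauchy–Schwarz,
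$$\int_M\big(|\operatorname{Hess}\zeta_j^2|+|\nabla\zeta_j|^2\big)\le CR_j^{-2}\operatorname{Vol}B_{R_j}\to0.\tag{11}$$

Let $N_j$ be the part of the interior of $N$ lying over $B_{R_j+1}$. For $\kappa_j\in(0,1)$, let $v_j$ minimize
$$\int_{N_j}\Big(\sqrt{1+|\nabla v|^2}+\frac{\kappa_j}2|\nabla v|^2\Big)\qquad\text{over }v\in v_0+H^1_0(N_j).$$
The Euler–Lagrange equation is uniformly elliptic. So $0\le v_j\le1$, and $v_j$ is smooth up to $\partial N$ on the support of $\zeta_j$.

Comparison with $v_0$ bounds $\kappa_j\int|\nabla v_j|^2$ independently of $\kappa_j$. We can therefore choose $\kappa_j\to0$ so fast that
$$\big(1+\|\zeta_j\|_{C^2}^2\big)\int_{N_j}\kappa_j^2|\nabla v_j|^2\to0.\tag{12}$$

**Pointwise inequalities.** Dropping the index $j$, put
$$W=\sqrt{1+|\nabla v|^2},\qquad X=(W^{-1}+\kappa)\nabla v,\qquad q=\operatorname{tr}(\nabla X\circ\nabla X).$$
Then $\operatorname{div}X=0$, and $X$ is normal along $\partial N$.

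In an orthonormal frame with $e_1$ parallel to $\nabla v$, we have $\nabla_bX^a=\lambda_av_{ab}$. Here $\lambda_1=W^{-3}+\kappa$, and $\lambda_a=W^{-1}+\kappa$ for $a>1$. Thus $q=\sum\lambda_a\lambda_bv_{ab}^2$. Since $\lambda_1\le\lambda_a\le W^2\lambda_1$,
$$\big|\nabla|X|\big|^2\le q,\qquad|\nabla X|^2\le W^2q.\tag{13}$$

**The integral estimate.** By (1), $\operatorname{div}(\nabla_XX)=q+\mathrm{Ric}(X,X)$. On $\partial N$, with outward normal $n$ and mean curvature $H\ge0$, we have $\langle\nabla_XX,n\rangle=-H|X|^2$. So, with $\chi=\zeta^2$,
$$\int_N\chi q\le-\int_N\langle\nabla\chi,\nabla_XX\rangle=\int_N\operatorname{Hess}\chi(X,X)-\int_{\partial N}|X|^2\partial_n\chi .$$
The boundary integral equals $\int_N\big(|X|^2\Delta\chi+\langle\nabla|X|^2,\nabla\chi\rangle\big)$. Absorbing its last term by (13) gives
$$\int_N\zeta^2q\le C\int_N|X|^2\big(|\operatorname{Hess}\zeta^2|+|\nabla\zeta|^2\big).$$
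Now $|X|\le1+\kappa|\nabla v|$, and the interior of $N$ injects into $M$. By (11) and (12), $q_j\to0$ in $L^1_{\rm loc}(N)$.

**The limit.** By (13), a subsequence of $|X_j|$ converges in $H^1_{\rm loc}(N)$ to a constant $c\in[0,1]$. Let $\eta\ge0$ be smooth and compactly supported in $N$. Testing $\operatorname{div}X_j=0$ with $\eta(v_j-v_0)$ gives
$$\int\eta\,\frac{|\nabla v_j|^2}{W_j}\le C_\eta\int_{\operatorname{supp}\eta}|X_j| .\tag{14}$$

If $c=1$, then by (12) $|\nabla v_j|\to\infty$ almost everywhere along a subsequence. This contradicts (14), by Fatou's lemma.

If $c=0$, then (14) gives $\nabla v_j\to0$ in $L^1_{\rm loc}(N)$. So $v_j$ subconverges to a constant in $W^{1,1}_{\rm loc}(N)$. This contradicts the boundary values 0 and 1.

Thus $0<c<1$. Put $Y_j=(1-|X_j|^2)_+X_j$. Since $1-|X_j|^2\le W_j^{-2}$, (13) gives $|\nabla Y_j|\le3\sqrt{q_j}$. So $Y_j$ subconverges in $H^1_{\rm loc}(N)$ to a nonzero parallel field that is normal along $\partial N$.

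The universal cover of $N$ is therefore a product $\tilde S\times I$, with the field tangent to the interval $I$. The interval is compact, since $\partial N$ is disconnected. Deck transformations preserve the field, so they act trivially on $I$. Hence $N$ is a product. ∎

### Proof of Corollary D

We count fundamental domains, as in [An]. For every $m$, use $m$ translates of a Dirichlet domain in $\tilde M$ and apply (V) to $\tilde M$. This gives
$$m\operatorname{Vol}B_R\le C(R+C_m)^2 .$$
So $\operatorname{Vol}B_R=o(R^2)$, and Theorem C applies.

If $\Sigma$ is two-sided and nonseparating, intersection number with $\Sigma$ maps $\pi_1(M)$ onto $\mathbb Z$. Apply Theorem C to $M$ cut open along $\Sigma$. ∎

## 8. Sharpness

Consider on $\mathbb R^3\times S^1$ the following metric of Nabonnand type [Na]:
$$dr^2+h^2g_{S^2}+k^2d\theta^2,\qquad h=r(1+r^2)^{-1/5},\qquad k=(1+r^2)^{-1/10}.$$
It is smooth and complete, with bounded curvature. Its Ricci curvatures in the radial and circle directions are
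$$-\frac{2h''}h-\frac{k''}k=\frac{65+6r^2}{25(1+r^2)^2},\qquad-\frac{(h^2k')'}{h^2k}=\frac3{5(1+r^2)^2}.$$
In the spherical directions the Ricci curvature is
$$-\frac{h''}h+\frac{1-h'^2}{h^2}-\frac{h'k'}{hk}.$$
This is positive, since $h''<0$, $0<h'<1$ and $k'<0$ for $r>0$. So $\mathrm{Ric}>0$. The volume growth is quadratic, since $h^2k=r^2(1+r^2)^{-1/2}$.

The slices $\{\theta=\text{const}\}$ are disjoint, properly embedded and totally geodesic. They bound no product region, because $\mathrm{Ric}>0$.

Hence $o(R^2)$ cannot be replaced by $O(R^2)$ in Theorem C. Likewise, $\mathrm{Scal}\ge1$ cannot be replaced in Theorem A by $\mathrm{Scal}>0$ together with quadratic volume growth.
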